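\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rematch}{\textsc{Rematch}}
\newcommand{\sweep}{\textsc{Sweep}}

\title{Minimum-Cost Matching in General Graphs\\ in Time Governed by the Duality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph, not necessarily bipartite, with $m$ edges and integer costs. Suppose we are given a feasible integral solution of Edmonds' dual program with laminar support, whose value is within $\Delta$ of the optimum. We compute a minimum-cost perfect matching in expected time $(1+\sqrt{\Delta})\,m^{1+o(1)}$. The given odd sets need not be blossoms, they may be nested to any depth, and no matching has to be supplied.

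For real costs, we show that an optimal matching and any optimal laminar dual can be turned into the blossom structure used by Edmonds' algorithm in deterministic $O(m\log^3 n)$ time.

These are warm-start results. They do not improve the worst-case time for solving an instance from scratch.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges and edge costs $c(\cdot)$. We assume throughout that $G$ has a perfect matching, and we write $\opt$ for the least cost of one.

Lahn and Raghvendra~\cite{LR} broke the $n^{3/2}$ bound for bipartite minor-free graphs. They asked whether weighted planar matching can be made as fast as unweighted matching. For bipartite graphs this is now settled~\cite{Dong,CKL}. For non-bipartite graphs the unweighted problem has recently been solved in almost-linear time~\cite{OAI}, so the natural goal is the same bound with costs.

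\emph{This paper falls short of that goal.} It does not improve the worst-case bound for a cold start, on minor-free graphs or elsewhere. It proves that the factor $\sqrt n$ in the scaling algorithms can be replaced by the square root of the duality gap of the starting point, however many odd sets that starting point has.

\paragraph{Previous work.}
Edmonds' algorithm~\cite{Edm} performs $n/2$ searches, each of which takes $O(m\log n)$ time~\cite{GMG}. For integer costs of magnitude at most $C$, scaling algorithms were given by Gabow~\cite{Gab85}, by Gabow and Tarjan~\cite{GT}, and by Duan, Pettie and Su~\cite{DPS}. The last of these takes $O(m\sqrt n\log(nC))$ time. On planar graphs, separators give $\tilde O(n^{3/2})$ time~\cite{LT}.

The main difficulty in scaling is that a search needs every odd set in the dual to be a \emph{blossom}, which is an odd cycle of tight edges through smaller blossoms. A small change of costs destroys this property. The scaling algorithms deal with the inherited sets while tolerating an error on every edge. Their gap is therefore of order $n$ even when the starting dual was nearly optimal.

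It is known that an optimal dual made of blossoms exists (see~\cite{CGS}). Optimal duals can be brought to a similar form in polynomial time~\cite{CVV}. Repairing the sets from the inside out costs a search for each level of nesting, and there can be $\Theta(n)$ levels. Warm starts from predicted vertex duals have been studied for bipartite graphs~\cite{Din}, where odd sets do not arise.

\subsection{Our results}

Duals, their gap and structured duals are defined in Section~\ref{sec:back}. An arithmetic operation on costs counts as one step.

\begin{theorem}\label{thm:gap}
Let $c$ be integral, and let an integral dual with gap $\Delta$ be given. A minimum-cost perfect matching and a half-integral structured optimal dual can be computed in expected time $(1+\sqrt\Delta)\,m^{1+o(1)}$. The output is always correct, and the algorithm does not need to know $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:real}
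Let $c$ be real. Given a minimum-cost perfect matching and any optimal dual, a structured optimal dual can be computed deterministically in $O(m\log^3 n)$ time.
\end{theorem}

Theorem~\ref{thm:gap} with $\Delta\le n/2$ recovers the scaling bound up to a factor $m^{o(1)}$. It is stronger whenever $\Delta$ is polynomially smaller than $n$. Section~\ref{sec:cons} derives the following bounds.

\begin{center}
\begin{tabular}{ll}\toprule
\textbf{Task, given an optimal matching and dual} & \textbf{Time}\\\midrule
Re-optimize after cost changes of total size $\Delta$ & $(1+\sqrt\Delta)\,m^{1+o(1)}$\\
Rebuild the blossoms after deleting any unmatched edges & $O(m\log^3 n)$\\
Find the optimum of $G-u-v$ for a fixed $u$ and all $v$ & $O(m\log^3 n)$\\\bottomrule
\end{tabular}
\end{center}

\subsection{Our approach}

We split the inherited sets into heavy paths and search the \emph{shells} between consecutive sets of a path. Growth inside a shell is paid for by lowering the two sets that bound it. This scheme is due to Gabow~\cite{Gab85} and Gabow and Tarjan~\cite{GT}. Alternating dual steps with exact cardinality matchings is also known~\cite{Pet}, and we take the cardinality algorithm from~\cite{OAI}.

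What we add is an exact version of the scheme whose analysis charges only the gap. A shell with more than two free vertices raises the dual value, so such shells are paid for by $\Delta$. A shell with exactly two free vertices gains nothing, and there may be $\Theta(n)$ of them even when $\Delta=0$. We let such a shell grow through all perfectly matched shells next to it in a single search. It then either becomes perfectly matched or meets another shell with free vertices. As a result, the number of these shells falls geometrically.

\subsection{Overview of the algorithm}

The first step removes the inherited sets, one heavy path at a time, in rounds. Each round enlarges the matching on tight edges (\rematch) and then searches from every other shell that has free vertices (\sweep). The second step completes the matching. Each path, and the second step, needs $O(\log n+\sqrt\Delta)$ rounds in expectation.

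\medskip\noindent\textbf{Organization.}
Section~\ref{sec:back} recalls the tools we use, and Section~\ref{sec:pre} defines shells and states the invariants. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:ana} proves Theorem~\ref{thm:gap}. Section~\ref{sec:cons} proves Theorem~\ref{thm:real} and the consequences.

\section{Background}\label{sec:back}

\paragraph{Duals.}
Let $\delta(S)$ be the set of edges with exactly one end in $S$. We say that these edges \emph{cross} $S$. A \emph{dual} consists of a laminar family $\LL$ of odd subsets of $V$ that contains all singletons, together with values $z(S)$ for $S\in\LL$. We require $z(S)\ge0$ when $|S|>1$, and
\[
s(e):=c(e)-\sum_{S\in\LL:\ e\in\delta(S)}z(S)\ \ge\ 0\qquad\text{for all } e\in E.
\]
The family is given as a forest. We call $s(e)$ the \emph{slack} of $e$, and $e$ is \emph{tight} if $s(e)=0$.

Put $\val(z)=\sum_S z(S)$ and $Y(v)=\sum_{S\ni v}z(S)$. Then
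\begin{equation}\label{eq:slack}
s(uv)=c(uv)-Y(u)-Y(v)+2\sum_{S\supseteq\{u,v\}}z(S),
\end{equation}
so all slacks can be computed in linear time using lowest common ancestors. Every perfect matching $N$ crosses every odd set, and
\begin{equation}\label{eq:gap}
c(N)-\val(z)=\sum_{e\in N}s(e)+\sum_{S\in\LL}z(S)\bigl(|N\cap\delta(S)|-1\bigr)\ \ge\ 0 .
\end{equation}
The \emph{gap} of $z$ is $\opt-\val(z)$, and $z$ is \emph{optimal} if its gap is zero.

\paragraph{Blossoms.}
A singleton is a blossom. A larger set of $\LL$ is a blossom if its children are blossoms and we store an odd cycle of tight edges through them. A dual is \emph{structured} if all its sets are blossoms.

Given any vertex of a blossom, the stored cycles yield a perfect matching of its other vertices. The chosen vertex is called the \emph{base}. A matching \emph{respects} a blossom if it has this form inside it. A blossom contained in no other blossom is \emph{top-level}. A top-level blossom of value zero can be \emph{expanded}, that is, removed from $\LL$, without changing any slack.

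\paragraph{Edmonds' search \cite{Edm,GMG}.}
The input is a graph with a structured dual, a matching of tight edges that respects all blossoms, and a time limit $T\le\infty$. The search grows an alternating forest of top-level blossoms along tight edges, with one root for each free vertex. The blossoms in the forest are \emph{outer} or \emph{inner}, and the others are \emph{unlabeled}.

As time passes, the values of outer blossoms rise at rate $1$ and the values of inner blossoms fall at rate $1$. There are three kinds of event:
\begin{enumerate}
\item An edge from an outer blossom to an unlabeled one becomes tight, and the forest grows.
\item An edge between two outer blossoms becomes tight. This creates a new outer blossom or an augmenting path.
\item A non-singleton inner blossom reaches value zero and is expanded.
\end{enumerate}
The search stops after its first augmentation or on reaching time $T$. It keeps the dual feasible and structured and keeps the matching tight. With $f$ free vertices, the sum of the values rises at rate $f$. The running time is $O((n+m)\log n)$.

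\paragraph{Cardinality matching \cite{OAI}.}
There is a randomized algorithm that, on a simple graph with $p$ vertices and edges in total, always halts in $p^{1+o(1)}$ time and outputs a maximum matching with probability at least $2/3$. If its output is not a matching, we replace it by the empty matching.

\section{Preliminaries}\label{sec:pre}

We call the non-singleton sets of the input dual \emph{old}. An old set is discarded as soon as its value is zero. At all times $\LL$ consists of old sets and blossoms. A blossom may equal an old set, in which case we keep both as separate members.

The algorithm maintains a matching $M$, initially empty, and the following invariants during its first step.
\begin{itemize}
\item[(A)] $z$ is a dual, and its value never decreases.
\item[(B)] Every blossom is contained in or disjoint from every old set. The matching $M$ consists of tight edges, respects all blossoms, and crosses no old set.
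\item[(C)] All values lie in $\frac12\mathbb Z$, and $Y(v)\in\mathbb Z$ for every free vertex $v$.
\end{itemize}
All three hold initially.

\paragraph{Heavy paths.}
Link each old set to a largest one of its old children, if it has any. This partitions the old sets into \emph{heavy paths}. The largest set of a path is its \emph{top}. Each vertex lies in $O(\log n)$ tops, because a top that has a parent is at most half as large as that parent. We process a path only after all paths whose tops lie strictly inside its own top.

\paragraph{Shells.}
Let $C_1\supset\dots\supset C_p$ be the surviving sets of the path being processed, and put $C_{p+1}=\emptyset$. No other old set lies inside $C_1$. The \emph{shells} are the sets $C_i\setminus C_{i+1}$, and the \emph{boundaries} of such a shell are $C_i$ and, if $i<p$, $C_{i+1}$.

For a shell $X$, let $b(X)\in\{1,2\}$ be its number of boundaries and $f(X)$ its number of free vertices. Old sets are odd and $M$ crosses none of them, so $f(X)\equiv|X|\equiv b(X)\pmod 2$. A shell is \emph{active} if $f(X)>0$. In that case $f(X)\ge b(X)$. The innermost shell is always active.

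Discarding $C_i$ with $i>1$ merges two shells. Discarding $C_1$ removes the outermost shell from the path.

\section{Algorithm}\label{sec:alg}

\subsection{The \rematch\ procedure}

This procedure works inside $C_1$. First, expand non-singleton top-level blossoms of value zero until none is left. Next, form a simple graph $H$ whose vertices are the top-level blossoms. Two of them are adjacent if they lie in the same shell and are joined by a tight edge.

Run the cardinality algorithm on $H$ to obtain a matching $N$. Augment $M$ along every augmenting path in the symmetric difference of $N$ and the image of $M$ in $H$, changing bases as needed.

No matched vertex becomes free and no slack changes, so (A)--(C) are preserved. Within each shell, the image of $M$ now has at least as many edges as $N$. We call the execution \emph{good} if $N$ is a maximum matching of $H$.

\subsection{The \sweep\ procedure}

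The input is an active shell $X$. We attach two lists of old sets to it.
\begin{itemize}
\item The \emph{outer list} starts at the outer boundary of $X$ and runs outward along the path. It ends at the inner boundary of the next active shell, or at $C_1$ if there is no such shell.
\item The \emph{inner list} starts at the inner boundary of $X$ and runs inward. It ends at the outer boundary of the next active shell. If $X$ is innermost, this list is absent.
\end{itemize}
Thus there are $b(X)$ lists. The \emph{block} $Z$ of $X$ is the union of $X$ and the inactive shells that lie between the ends of the lists. The free vertices of $Z$ are exactly those of $X$. Let $T$ be the minimum, over the lists, of the total value of the sets in the list.

Run Edmonds' search on $G[Z]$ with time limit $T$, using the current matching and blossoms and \emph{ignoring all old sets}. The search therefore sees the slacks
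\[
s'(e)=s(e)+\sum_{S\text{ old}:\ e\in\delta(S)}z(S)\ \ge\ 0 .
\]
Let $t^*$ be the time at which it stops. Remove a total value of $t^*$ from each list, exhausting its sets in order, and discard the sets that reach zero.

\subsection{The two steps}

\paragraph{First step.}
Process each heavy path by repeating the following \emph{round} until all of its sets are discarded.
\begin{enumerate}
\item Call \rematch. If some sets of the path survive, continue.
\item Number the active shells from the outside in. Of the odd-numbered and the even-numbered shells, \emph{select} the class that contains more free vertices.
\item Call \sweep\ on each selected shell.
\end{enumerate}
An unselected active shell lies between any two selected ones. Hence the selected shells have disjoint blocks and disjoint lists.

\paragraph{Second step.}
The dual is now structured. Repeat the following round until $M$ is perfect. Call \rematch, treating $V$ as one shell. If free vertices remain, run Edmonds' search on $G$ with $T=\infty$.

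\section{Analysis of the Algorithm}\label{sec:ana}

\subsection{Correctness}

Fix a call to \sweep. For $0\le t\le t^*$, let $z_t$ consist of the blossom values of the search at time $t$ and the old values with a total of $t$ removed from each list. For $t<T$, let $O_t$ and $I_t$ be the first sets of positive value in the outer and the inner list. Put $I_t=\emptyset$ if there is no inner list, and let $X_t=O_t\setminus I_t$. The set $X_t$ contains $X$ and only grows with $t$.

\begin{lemma}\label{lem:sweep}
Every $z_t$ is a dual, and at each time $t<T$ the search forest lies inside $X_t$. Moreover,
\[
\val(z_t)=\val(z_0)+t\,\bigl(f(X)-b(X)\bigr).
\]
Consequently \sweep\ preserves (A) and (B).
\end{lemma}

\begin{proof}
We use induction over the finitely many times at which an event occurs or a set of a list is exhausted. Suppose that $z_t$ is a dual and $t<T$.

An edge of $G[Z]$ that leaves $X_t$ crosses $O_t$ or $I_t$, and these sets have positive value. So the edge has $s'>0$, and the search does not regard it as tight. The roots lie in $X_t$, and no blossom or matching edge straddles its boundary. The forest therefore stays inside $X_t$.

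Until the next such time, the only values that change are those of top-level blossoms inside $X_t$ and those of $O_t$ and $I_t$. Consider any edge $e$ of $G$.
\begin{itemize}
\item If both ends of $e$ are in $X_t$, then $e$ crosses no old set. So $s(e)=s'(e)$, which the search keeps nonnegative.
\item If exactly one end is in $X_t$, then $e$ crosses one top-level blossom of $X_t$, whose value rises at rate at most $1$. It also crosses $O_t$ or $I_t$, whose value falls at rate $1$. So $s(e)$ does not decrease.
\item If neither end is in $X_t$, then $e$ crosses no set whose value rises.
\end{itemize}
This completes the induction.

The blossom values rise at total rate $f(X)$ and the old values fall at total rate $b(X)$. This gives the formula for the value, and (A) follows because $f(X)\ge b(X)$.

New blossoms and the augmenting path lie inside some $X_t$, so they cross no surviving old set. Matching edges and cycle edges inside $X_t$ are kept tight by the search. Those outside $X_t$ cross no set whose value changes. This gives (B).
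\end{proof}

\begin{lemma}\label{lem:half}
\sweep\ preserves (C), and $t^*\in\frac12\mathbb Z$.
\end{lemma}

\begin{proof}
A root $v$ lies in an outer blossom and in $O_t$, but not in $I_t$. Hence $Y(v)$ stays constant, and is an integer.

Suppose that at a time $t\in\frac12\mathbb Z$ all values are half-integral. By \eqref{eq:slack},
\[
s(uv)\equiv -Y(u)-Y(v)\pmod 1 .
\]
Every vertex of the forest is connected to a root by tight edges, so it has integral $Y$. An edge between two outer blossoms therefore has integral slack, and this slack falls at rate $2$. Every other quantity that can cause an event or exhaust a set is half-integral and falls at rate $1$. So the next such time is again in $\frac12\mathbb Z$, and the values are again half-integral at that time.

It remains to consider a free vertex $v$ outside $Z$. If $v$ lies outside the whole outer list, then $Y(v)$ is unchanged. Otherwise $v$ lies inside every set of both lists, and $Y(v)$ falls by $2t^*\in\mathbb Z$.
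\end{proof}

In the second step, the values $Y(v)$ of all free vertices start integral and rise together. So all vertices of the forest have the same $Y$ modulo $1$, namely $0$ or $\frac12$. Edges between outer blossoms again have integral slack, and every search again stops at a time in $\frac12\mathbb Z$.

Each search of the second step ends in an augmentation, since otherwise the dual value would grow without bound, contradicting \eqref{eq:gap}. At the end $M$ is perfect and tight, and it crosses every set of $\LL$ exactly once. By \eqref{eq:gap}, both $M$ and $z$ are optimal. This holds whether or not the executions of \rematch\ were good.

\subsection{Efficiency}

For the path being processed, let $a$ be the number of active shells and $F$ the number of free vertices in them. Neither quantity ever increases.

\begin{lemma}\label{lem:progress}
Every call to \sweep\ decreases $a$ or $F$. If $f(X)=b(X)$, it decreases $a$.
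\end{lemma}

\begin{proof}
If the search reaches time $T$, a whole list is discarded. Then $X$ merges with another active shell or leaves the path, so $a$ decreases. Otherwise the search augments, so $F$ decreases. If $f(X)=b(X)$, an augmentation is possible only when $f(X)=2$, and it makes the shell inactive.
\end{proof}

\begin{lemma}\label{lem:positive}
After a good execution of \rematch, every search of that round lasts for time at least $\frac12$.
\end{lemma}

\begin{proof}
We have $T>0$, because old sets have positive value. All non-singleton top-level blossoms also have positive value, so none is expanded at time $0$. The steps taken at time $0$ therefore form a cardinality search in $H$. The image of $M$ is a maximum matching of $H$, so these steps find no augmenting path. Earlier sweeps of the round changed nothing inside $X$. Thus the stopping time is positive, and it lies in $\frac12\mathbb Z$.
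\end{proof}

Put $K=1+\sqrt\Delta$, and call a round \emph{good} if its execution of \rematch\ is good.

\begin{lemma}\label{lem:rounds}
Each heavy path is finished after $O(K+\log n)$ good rounds. The second step is finished after $O(K)$ good rounds.
\end{lemma}

\begin{proof}
Consider a good round of the first step. Let $x=\sum(f(X)-b(X))$, summed over the selected shells. There are three cases.

\emph{Case 1: $x\ge K$.} By Lemmas~\ref{lem:sweep} and~\ref{lem:positive}, the round raises $\val(z)$ by at least $K/2$. The value never decreases and can rise by at most $\Delta$ in total. So there are at most $2\Delta/K\le 2K$ such rounds.

\emph{Case 2: $x<K$ and $a\ge8K$.} At least $\lfloor a/2\rfloor$ shells are selected, and fewer than $K$ of them have $f(X)>b(X)$. By Lemma~\ref{lem:progress}, $a$ falls by at least $\lfloor a/2\rfloor-K\ge a/4$. So there are $O(\log n)$ such rounds.

\emph{Case 3: $x<K$ and $a<8K$.} The selected shells contain at least half of the free vertices, so $F\le2(x+2a)<34K$. From now on every round decreases $a+F$, by Lemma~\ref{lem:progress}. So at most $42K$ rounds remain.

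In the second step, a good round whose search has at least $K$ roots raises $\val(z)$ by at least $K/2$. There are at most $2K$ such rounds. Once fewer than $K$ vertices are free, fewer than $K$ rounds remain, because each of them augments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Whatever has happened before, a round is good with probability at least $2/3$. By Lemma~\ref{lem:rounds}, each path takes $O(K+\log n)$ rounds in expectation, and so does the second step.

Let $p_S$ be the sum of the degrees of the vertices in the top $S$ of a path. The slack of an edge inside $S$ depends only on sets contained in $S$, and the selected blocks are disjoint. So a round on this path takes $O(p_S\log n)$ time in addition to one cardinality matching on a graph of size $O(p_S)$. This is $p_S\,m^{o(1)}$ in all.

Each vertex lies in $O(\log n)$ tops, so $\sum_S p_S=O(m\log n)$. The total expected time is $K\,m^{1+o(1)}$.
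\end{proof}

\section{Real Costs and Consequences}\label{sec:cons}

When an optimal matching is known, it can replace the cardinality algorithm, and integrality is no longer needed.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $M^*$ be the given matching. Run the algorithm of Section~\ref{sec:alg}, except that \rematch\ takes $N$ to be the set of edges of $H$ that come from $M^*$. Lemmas~\ref{lem:sweep} and~\ref{lem:progress} did not use integrality, so they still hold.

By (A), the dual remains optimal. By \eqref{eq:gap}, $M^*$ therefore remains tight and crosses each singleton and each set of positive value exactly once. This applies to every vertex of $H$ and to every boundary of a shell.

It follows that $N$ is a matching. A vertex of $H$ is left unmatched by $N$ only if its edge of $M^*$ crosses a boundary of its shell. So $N$ misses at most $b(X)$ vertices of $H$ in each shell $X$, and after \rematch\ every active shell has $f(X)=b(X)$.

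By Lemma~\ref{lem:progress}, each round then decreases $a$ by at least $\max\{1,\lfloor a/2\rfloor\}$. A path with top $S$ thus takes $O(\log n)$ rounds of $O(p_S\log n)$ time each. The sum over all paths is $O(m\log^3n)$. In the second step, the first call to \rematch\ already makes $M$ perfect.
\end{proof}

\begin{cor}[Changing costs]
Let $M$ and a half-integral dual be optimal for integer costs $c$. Let $c'$ be new integer costs, and put
\[
\Delta=\sum_{e\in M}\bigl(c'(e)-c(e)\bigr)_+ +\sum_{e\notin M}\bigl(c(e)-c'(e)\bigr)_+ .
\]
An optimal matching for $c'$ can be computed in expected time $(1+\sqrt\Delta)\,m^{1+o(1)}$.
\end{cor}

\begin{proof}
For each edge whose cost fell, lower the singleton value of one of its ends by the same amount. The result is a dual for $c'$, and $c'(M)$ exceeds its value by exactly $\Delta$. Double all costs and values, and apply Theorem~\ref{thm:gap}.
\end{proof}

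Increases on unmatched edges do not appear in $\Delta$, although they can destroy every blossom.

\begin{cor}[Subgraphs and vertex deletions]
Let an optimal matching $M$ and an optimal dual be given for real costs. Let $G'$ be any subgraph in which $M'=M\cap E(G')$ is perfect, and let $u$ be a vertex of $G'$. In $O(m\log^3n)$ time we can compute a structured optimal dual of $G'$ and the optimal cost of $G'-u-v$ for every $v\ne u$.
\end{cor}

\begin{proof}
Intersect each singleton and each set of positive value with $V(G')$. Such a set is crossed by exactly one edge of $M$, and its intersection is odd exactly when that edge lies in $M'$. Drop the even intersections, which no edge of $M'$ crosses. Merge equal sets by adding their values. The result is a dual of $G'$ for which \eqref{eq:gap} vanishes at $M'$. Theorem~\ref{thm:real} makes it structured.

The rest is a standard use of Edmonds' search~\cite{Gab85,CGS}. Make $u$ the base of its top-level blossom, and unmatch the edge leaving that blossom. Delete $u$ and all sets containing it. This leaves a structured dual of $G'-u$ and a tight matching with one free vertex. Run the search until no further event can occur.

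Every perfect matching of $G'-u-v$ crosses all sets that avoid $v$, so it costs at least $\val(z)-Y(v)$. If $v$ is in an outer blossom, flipping the tight alternating path from the root to $v$ attains this bound. Otherwise the bound tends to infinity as the search continues, and $G'-u-v$ has no perfect matching.
\end{proof}

\section{Conclusion}

Inherited odd sets cost only logarithmically many rounds beyond what the duality gap accounts for. Two questions remain open here.
\begin{itemize}
\item Can $\sqrt\Delta$ be replaced by $\Delta^{o(1)}$, at least on minor-free graphs? Doubling a half-integral optimal dual for the costs $\lfloor c/2\rfloor$ gives an integral dual for $c$ with gap at most $n/2$. A positive answer would therefore give an almost-linear algorithm from a cold start.
\item Can an optimal dual be found in near-linear time from an optimal matching alone? By Theorem~\ref{thm:real}, any laminar one would suffice to recover the blossoms.
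\end{itemize}

\end{document}
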